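# The Haase–Ilten genus bound from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase and Ilten proved a lower bound for the geometric genus of curves on very general surfaces in Gorenstein toric threefolds. We give an elementary proof that takes place in the function field of the given curve. We differentiate the equation of the surface with respect to its coefficients and count the zeros and poles of one determinant. We also deduce their theorem on algebraic hyperbolicity, for all projective toric varieties.

## 1. Introduction

We work over $\mathbb C$. Divisors are Cartier, and $g(C)$ denotes geometric genus. Let $X$ be a normal projective toric variety of dimension $n$, with torus $T$ and characters $\chi^m$, $m\in\mathbb Z^n$. For a torus invariant divisor $L$, put
$$A_L=\{m\in\mathbb Z^n:\operatorname{div}\chi^m+L\ge 0\}.$$
This is the set of lattice points in the polytope of $L$. The $\chi^m$ with $m\in A_L$ form a basis of $H^0(L)$.

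Let $D,E_1,\dots,E_\ell$ be invariant divisors. Their *section graph* has as vertices the pairs $(i,a)$ with $a\in A_{E_i}$. Two vertices $(i,a)$ and $(j,b)$ are adjacent if $\chi^as=\chi^bs'$ for some nonzero $s\in H^0(D-E_i)$ and $s'\in H^0(D-E_j)$. The configuration has *connected sections* if this graph is connected and the products $H^0(E_i)\cdot H^0(D-E_i)$ together span $H^0(D)$. These are Definitions 3.1 and 3.3 of [HI], where "nonzero" is implicit (see Example 3.2 there).

The main theorem of Haase and Ilten is the following.

**Theorem A** ([HI, Theorem 3.6]). *Let $D,E_1,\dots,E_\ell$ be effective, nontrivial, basepoint free invariant divisors on a Gorenstein projective toric threefold $X$. Assume that they have connected sections and that $D$ is big. If $S\in|D|$ is very general, then every integral curve $C\subset S$ that meets $T$ satisfies*
$$2g(C)-2\ \ge\ \min_i\, C\cdot(E_i+K_X).$$

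They derive two general consequences from it.

**Theorem B** ([HI, Theorem 1.1]). *Let $X$ be as in Theorem A, and let $D$ be a very ample divisor giving a projectively normal embedding. If $k\ge2$ and $S\in|kD|$ is very general, then every integral curve $C\subset S$ that meets $T$ satisfies $2g(C)-2\ge C\cdot((k-1)D+K_X)$.*

**Theorem C** ([HI, Theorem 1.2]). *Let $X$ be as in Theorem A. There is an ample divisor $H_0$ such that, whenever $D-H_0$ is nef, a very general $S\in|D|$ is algebraically hyperbolic. That is, there are an ample $H$ and an $\epsilon>0$ with $2g(C)-2\ge\epsilon\, C\cdot H$ for all integral curves $C\subset S$.*

### Previous proofs

Haase and Ilten pass to a crepant resolution of $X$ and use a Hilbert scheme to spread $C$ into a family. They arrange that the family dominates $X$, resolve it, and apply the focal locus method of Chiantini and Lopez [CL].

The simplest earlier argument we know is that of Coskun and Riedl [CR, Theorem 1.2 and §2], which builds on work of Clemens, Ein and Voisin [Cl, E, V]. They prove a version of Theorem A for very ample divisors on smooth threefolds with a dense group orbit, with "section-dominating" line bundles in place of connected sections. They take an equivariant étale slice of a relative Hilbert scheme and resolve the universal curve over it. They then compare normal sheaves with vertical tangent sheaves, and estimate these using Lazarsfeld–Mukai bundles. The Gorenstein case again uses a crepant resolution.

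This framework is still the one used in recent work, such as [LZ, §2.1]. Moraga and Yeong [MY] apply it in all dimensions, together with ideas of Ikeda [I]. For $N$ nef and $H$ ample, they show that a very general member of $|N+2nH|$ is algebraically hyperbolic if $X$ is smooth, and is so modulo the toric boundary if $X$ is Gorenstein. See [KS] and [W] for spherical varieties and weighted projective spaces.

### What is new

We prove Theorems A, B and C from a single inequality for rational functions on a curve, Theorem 1 below. Its proof uses linear algebra, the degrees of principal and canonical divisors on a curve, and two facts about fields $K\subset K'$ of characteristic zero [L, Ch. VIII, §5]:

* **(F1)** Every derivation of $K$ extends to a derivation of $K'$.
* **(F2)** If $K'/K$ is algebraic, a derivation from $K'$ to a field containing $K'$ is determined by its restriction to $K$.

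The passage to toric varieties uses only textbook facts from [CLS]. We need no Hilbert scheme, family of curves, resolution of $X$, normal sheaf or kernel bundle.

The proof also gives more than the statements above.

1. "Very general" becomes explicit: it suffices that the coefficients of the equation of $S$ be algebraically independent over $\mathbb Q$.
2. In Theorem A, $D$ need not be big and the $E_i$ need not be basepoint free.
3. The number $-K_X\cdot C$ can be replaced by the number of points of the normalization of $C$ lying over $X\setminus T$, counted without multiplicity.
4. Theorem C holds for every projective toric variety, of any dimension and with no Gorenstein hypothesis.

We do not recover the non-toric results or the sharp classifications of [CR], nor the explicit constant of [MY].

The ingredients have classical sources. The vectors $x^bv_a-x^av_b$ below correspond to the vector fields on the universal hypersurface in the method of [Cl, E, V]. Differentiating constants instead of deforming is standard in differential algebra [Bu]. Counting poles of a determinant of logarithmic derivatives is the method of the function field $abc$ theorems [M, BM].

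## 2. An inequality on a curve

Let $Y$ be a smooth connected projective curve of genus $g$, with function field $F$ and local rings $\mathcal O_p\subset F$. Let $n\ge2$, and let $x_1,\dots,x_n\in F^*$ be not all constant. Let $B\subset Y$ be the set of points where some $x_j$ has a zero or a pole.

Write $x^m=x_1^{m_1}\cdots x_n^{m_n}$. For a finite nonempty set $A\subset\mathbb Z^n$, put
$$\mu_p(A)=\min_{m\in A}\operatorname{ord}_p x^m,\qquad h(A)=-\sum_{p\in Y}\mu_p(A).$$
Principal divisors have degree zero, so $h(a+A)=h(A)$ for all $a\in\mathbb Z^n$. We regard an edge of a graph as a two-element set of vertices.

**Theorem 1.** *Suppose that*
$$\sum_{m\in A}t_mx^m=0, \tag{1}$$
*where the $t_m\in\mathbb C$ are algebraically independent over $\mathbb Q$. Then every connected graph with vertex set $A$ has edges $e_1,\dots,e_{n-2}$, not necessarily distinct, such that*
$$2g-2+|B|\ \ge\ h(A)-\sum_{j=1}^{n-2}h(e_j).$$

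Theorem A needs only the case $n=3$. There we choose a single edge, and the determinant below is $3\times3$.

*Proof.* For a derivation $\delta$ of $F$, not necessarily zero on $\mathbb C$, write
$$\delta\log x=(\delta x_1/x_1,\dots,\delta x_n/x_n)\in F^n.$$
Define an $F$-linear form on $F^n$ by $\lambda(v)=-\sum_{m\in A}t_mx^m\langle m,v\rangle$. Applying $\delta$ to (1) gives
$$\lambda(\delta\log x)=\sum_{m\in A}(\delta t_m)\,x^m. \tag{2}$$

Choose a nonconstant $w\in F$ and put $\tau=\frac{d}{dw}\log x$. Then $\tau\neq0$, and $\lambda(\tau)=0$ by (2). Neither the line $F\tau$ nor the vector of differentials $d\log x=\tau\,dw$ depends on $w$. Let
$$V=\bigcap_{p\in Y}\left(\mathcal O_p^{\,n}+F\tau\right)\subset F^n$$
be the set of vectors that are everywhere regular modulo $\tau$. It is a $\mathbb C$-vector space containing $\mathbb C^n$.

**Step 1. For each $m\in A$ there is a $v_m\in V$ with $\lambda(v_m)=x^m$.**

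By (F1), the derivation $\partial/\partial t_m$ of $\mathbb Q(t_a:a\in A)$ extends to a derivation of $\mathbb C$, and then to a derivation $\partial$ of $F$. Put $v_m=\partial\log x$. By (2), $\lambda(v_m)=x^m$.

To see that $v_m\in V$, fix $p\in Y$ and a local parameter $z\in F$ at $p$, so that $F\subset\mathbb C((z))$. The derivation $\delta=\partial-(\partial z)\frac{d}{dz}$ of $F$ kills $z$ and equals $\partial$ on $\mathbb C$. So does the derivation
$$\sum_k c_kz^k\longmapsto\sum_k(\partial c_k)z^k$$
of $\mathbb C((z))$. The two agree on $\mathbb C(z)$, and hence on $F$ by (F2). Therefore $\operatorname{ord}_p\delta y\ge\operatorname{ord}_py$ for all $y\in F^*$, and
$$v_m=\delta\log x+(\partial z)\tfrac{d}{dz}\log x\ \in\ \mathcal O_p^{\,n}+F\tau.$$

**Step 2. The hyperplane $\ker\lambda$ is spanned over $F$ by the sets**
$$U_e=(x^aV+x^bV)\cap\ker\lambda,\qquad e=\{a,b\}\text{ an edge}.$$

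Let $U\subset\ker\lambda$ be their $F$-span. By (1) we have $|A|\ge2$, so there is at least one edge. Hence $U$ contains $V\cap\ker\lambda$. In particular, for every $\xi\in\mathbb C^n$ it contains
$$\xi+\sum_{m\in A}t_m\langle m,\xi\rangle\, v_m .$$
Since $\mathbb C^n$ spans $F^n$, it follows that the $v_m$ span $F^n/U$.

For each edge $e=\{a,b\}$ we have $x^bv_a-x^av_b\in U_e$. The graph is connected, so modulo $U$ all the $v_m$ are multiples of one of them. Thus $\dim_F F^n/U\le1$. As $\lambda\ne0$ by Step 1, we get $U=\ker\lambda$.

**Step 3. The determinant.**

By Step 2, we can extend $\tau$ to a basis $\tau,u_1,\dots,u_{n-2}$ of $\ker\lambda$, with $u_j\in U_{e_j}$ for some edges $e_j$. The $F$-linear map $v\mapsto\det(d\log x,u_1,\dots,u_{n-2},v)$ has the same kernel as $\lambda$. It therefore equals $v\mapsto\lambda(v)\,\omega$ for a nonzero rational differential $\omega$ on $Y$. In particular,
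$$x^m\omega=\det(d\log x,u_1,\dots,u_{n-2},v_m)\qquad\text{for every }m\in A. \tag{3}$$

Fix $p\in Y$. Put $\varepsilon_p=1$ if $p\in B$, and $\varepsilon_p=0$ otherwise. The entries $dx_j/x_j$ of the first column have order at least $-\varepsilon_p$ at $p$. Subtracting multiples of $\tau$ from the other columns does not change the determinant. By the definition of $V$, we may thus assume that the entries of $v_m$ are regular at $p$, and that those of $u_j$ have order at least $\mu_p(e_j)$.

Choose $m\in A$ with $\operatorname{ord}_px^m=\mu_p(A)$. Then (3) gives
$$\mu_p(A)+\operatorname{ord}_p\omega\ \ge\ -\varepsilon_p+\sum_j\mu_p(e_j).$$
Summing over $p$ yields $-h(A)+2g-2\ge-|B|-\sum_jh(e_j)$. ∎

## 3. Proofs of Theorems A and B

Let $X$ be a projective toric variety and $D$ a basepoint free invariant divisor. Call $S\in|D|$ *generic* if it has an equation $\sum_{m\in A_D}t_m\chi^m=0$ with the $t_m$ algebraically independent over $\mathbb Q$.

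A very general member of $|D|$ is generic. Indeed, fix $m_0\in A_D$. Outside the countably many hypersurfaces of $|D|$ defined over $\mathbb Q$, the ratios $t_m/t_{m_0}$ with $m\ne m_0$ are algebraically independent. We can then rescale the equation so that $t_{m_0}$ is transcendental over the field they generate.

**Corollary 2.** *Suppose that $n=\dim X\ge2$. Let $\Delta$ be an effective divisor with support $X\setminus T$, and let $L_1,\dots,L_\ell$ be invariant divisors. Form a graph $\Gamma$ on $A_D$ by joining two points whenever they lie in a common translate of some $A_{L_i}$. If $\Gamma$ is connected and $S\in|D|$ is generic, then every integral curve $C\subset S$ that meets $T$ satisfies*
$$2g(C)-2\ \ge\ C\cdot(D-\Delta)-(n-2)\max_i\,C\cdot L_i .$$

*Proof.* Let $\nu:Y\to C\subset X$ be the normalization, and put $x^m=\chi^m\circ\nu$. These functions are not all constant, and (1) holds with $A=A_D$.

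For any invariant divisor $L$, the divisor $\nu^*L$ has degree $C\cdot L$. The divisors $\operatorname{div}x^m+\nu^*L$ with $m\in A_L$ are effective, and they have no common point if $L$ is basepoint free. Hence $h(A_D)=C\cdot D$. By translation invariance of $h$, we also get $h(e)\le\max_iC\cdot L_i$ for every edge $e$ of $\Gamma$.

Finally, $B$ lies in the support of the effective divisor $\nu^*\Delta$, so $|B|\le C\cdot\Delta$. Now apply Theorem 1. ∎

If $X$ is Gorenstein, the reduced toric boundary is a Cartier divisor of class $-K_X$. We take it as $\Delta$ in the next two proofs.

**Proof of Theorem A.** Put $L_i=D-E_i$. To each vertex $(i,a)$ of the section graph, attach the set $a+A_{L_i}\subset A_D$. Any two points of such a set are joined in $\Gamma$. These sets cover $A_D$, because the products $H^0(E_i)\cdot H^0(L_i)$ span $H^0(D)$. The sets attached to adjacent vertices meet, because the exponent of any monomial occurring in $\chi^as=\chi^bs'$ lies in both.

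The section graph is connected, so $\Gamma$ is connected. Corollary 2 with $n=3$ gives
$$2g(C)-2\ \ge\ C\cdot(D+K_X)-\max_iC\cdot(D-E_i)\ =\ \min_iC\cdot(E_i+K_X).\qquad∎$$

**Proof of Theorem B.** We may assume that $D$ is invariant. By projective normality, $A_{kD}=A_D+\dots+A_D$ with $k$ summands. We can pass between any two such sums by changing one summand at a time, and each change takes place inside a translate of $A_D$. So Corollary 2 applies to $kD$, with $\ell=1$ and $L_1=D$, and gives the stated bound. ∎

**Remark.** For hypersurfaces of degree $d$ in $\mathbb P^n$, the same argument gives the classical bound $2g(C)-2\ge(d-2n+1)\deg C$ for curves meeting $T$; compare [Cl, E]. A line on a generic cubic surface attains equality, both in this bound and in Theorem 1.

## 4. Proof of Theorem C

Theorem C follows from the next result by taking $H_0=cH$ and $\epsilon=1$.

**Theorem 3.** *Let $X$ be any projective toric variety and $H$ an ample divisor. There is an integer $c>0$ such that, if $D-cH$ is nef and $S\in|D|$ is very general, then $2g(C)-2\ge C\cdot H$ for every integral curve $C\subset S$.*

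*Proof.* Any such $D$ is ample, and hence basepoint free because $X$ is toric. We may assume that $D$ is invariant and that $S$ is generic.

**A finite set of steps connects $A_D$ for every $D$.** Haase and Ilten use Markov bases for this purpose. We use the direct construction of Graver [G]. Let $r_\rho$ be the primitive generators of the rays of the fan, and let $d_\rho$ be the corresponding coefficients of $D$. Then
$$A_D=\{m\in\mathbb Z^n:\langle m,r_\rho\rangle\ge-d_\rho\text{ for all }\rho\}.$$
For each choice of signs $\sigma_\rho=\pm1$, the semigroup
$$\{m\in\mathbb Z^n:\sigma_\rho\langle m,r_\rho\rangle\ge0\text{ for all }\rho\}$$
is finitely generated, by Gordan's lemma. Let $G$ be the union of finite generating sets of these finitely many semigroups. It does not depend on $D$.

Given $a,b\in A_D$, the vector $b-a$ lies in one of the semigroups. Write $b-a=\gamma_1+\dots+\gamma_q$, with all $\gamma_j\in G$ in that semigroup. Each function $\langle\,\cdot\,,r_\rho\rangle$ is monotone along the path
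$$a,\quad a+\gamma_1,\quad a+\gamma_1+\gamma_2,\quad\dots,\quad b.$$
Both ends lie in $A_D$, so the whole path does.

**Curves that meet $T$.** We may assume that $n\ge2$, since otherwise $S$ contains no curve. The polytope of an ample divisor has dimension $n$. So for some $k>0$ there is an invariant divisor $L\sim kH$ whose polytope contains $G\cup\{0\}$ in its interior.

Since $0$ is an interior point, all coefficients of $L$ are positive, and we may take $\Delta=L$. Each step $\{m,m+\gamma\}$ with $\gamma\in G$ lies in $m+A_L$. Thus Corollary 2 applies with $\ell=1$ and $L_1=L$, and gives
$$2g(C)-2\ \ge\ C\cdot\big(D-(n-1)kH\big).$$
This is at least $C\cdot H$ whenever $c\ge c_X:=(n-1)k+1$.

**All curves.** An integral curve $C\subset S$ lies in a torus orbit closure $Z$ whose dense orbit it meets. The variety $Z$ is again projective and toric. Up to translation, the polytope of $D|_Z$ is a face of the polytope of $D$, and restricting a section to $Z$ deletes the monomials outside that face. The remaining coefficients are still algebraically independent, so $S\cap Z$ is a generic member of the linear system of $D|_Z$.

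In particular $\dim Z\ge2$. The previous case, applied to $Z$ and $H|_Z$, gives $2g(C)-2\ge C\cdot H$ whenever $c\ge c_Z$. There are finitely many orbit closures, so we may take $c$ to be the largest of the $c_Z$. ∎
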